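\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{u^\dagger}
\newcommand{\bs}{\bar\sigma}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
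\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Statistical Multiresolution Estimation]{Statistical Multiresolution
Estimation for Inverse Problems: Optimal Global Rates and Local Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study estimators for linear inverse problems in white noise that minimise a
convex penalty under multiresolution constraints on the residual. For every
operator and every finite dictionary we determine the best rate in the
Bregman-divergence that holds for all penalties under the source condition of
Frick, Marnitz and Munk. It is the noise level times the Gaussian width of the
dictionary.

Our main results localise their convergence rate theorem. For Sobolev and
total-variation penalties, with dyadic cubes or vaguelettes as dictionary, we
prove an oracle inequality in which the error on a cube depends only on the
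solution near that cube. No source condition is needed, and the penalty may be
infinite at the solution. In particular, for regression with the $H^m$-penalty
and dyadic cubes, the estimator is minimax up to logarithms over Besov classes of
smoothness $0<s\le 2m+1$, in every dimension and every $L^q$-loss. The limit
$2m+1$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K:U\to V$ be a bounded linear operator between Hilbert spaces. We wish to
recover $\ud\in U$ from
\begin{equation}\label{model}
  Y=K\ud+\sigma\eps,
\end{equation}
where $\eps$ is Gaussian white noise on $V$ and $\sigma>0$ is known. Given a
convex penalty $J$, a dictionary $\{\phi_n\}\subset V$ and thresholds $t_n>0$, a
\emph{statistical multiresolution estimator} (SMRE) is a solution $\hat u$ of
\begin{equation}\label{opt}
  \inf_{u\in U}J(u)\quad\text{subject to}\quad
  \abs{\inner{Y-Ku}{\phi_n}}\le\sigma t_n\ \text{ for all }n.
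\end{equation}
The idea goes back to Nemirovski \cite{Nem85}. The general scheme is due to
Frick, Marnitz and Munk \cite{FMM}, and \cite{HLM} is a survey. The main theorem
of \cite{FMM} (Theorem 3.8 there) assumes a source condition
$K^*p^\dagger\in\partial J(\ud)$, where $p^\dagger$ lies within distance $\err_N$
of a combination of $\phi_1,\dots,\phi_N$ with $\ell^1$-bounded coefficients. For
the usual thresholds it bounds the Bregman-divergence by
\begin{equation}\label{fmm}
  D_J^{K^*p^\dagger}(\hat u,\ud)=\mathcal O(\bs+\err_N),\qquad
  \bs:=\sigma\sqrt{\log(1/\sigma)}.
\end{equation}

Two matters are left open in \cite{FMM}. The first is the optimal rate for
non-orthogonal dictionaries, which is posed there as a question. The second is
the property that motivates the method: experiments indicate that the constraints
make a global penalty act in a \emph{locally adaptive} way. The bound \eqref{fmm}
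cannot express this, since both its hypothesis and its conclusion are global.

Later work has extended the global theory. Grasmair, Li and Munk \cite{GLM} (see
also \cite{Li16}) treat regression with $J(u)=\frac12\norm{\nabla^mu}_{L^2}^2$ by
approximate source conditions. In dimension one they obtain minimax rates, up to
logarithms, over Sobolev and Besov classes whose smoothness and integrability
satisfy
\begin{equation}\label{glm}
  (s,p)\in[1,m]\times\{\infty\}\ \cup\ [m+1,2m]\times[2,\infty].
\end{equation}
Del \'Alamo, Li and Munk \cite{ALM} and del \'Alamo and Munk \cite{AM} prove that
SMREs with total-variation penalty are nearly minimax over bounded functions of
bounded variation. Miller and Hohage \cite{MH} give global rates for Tikhonov
regularisation when $J(\ud)=\infty$. Local bounds are known in special
situations. If $J$ is diagonal in an orthonormal dictionary, the SMRE is a
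soft-thresholding estimator \cite{Don95a}. Pointwise bounds in one dimension under
shape or smoothness restrictions appear in \cite{DKM}. For total-variation
denoising without multiresolution constraints see \cite{GC,Zha}.

We address both matters. Theorem \ref{thm:width} identifies, for an arbitrary
dictionary, the best rate that is valid for all convex penalties. It shows that in
this generality \eqref{fmm} cannot be improved for the usual dictionaries, not
even in the logarithm. We then turn to the penalties
$J(u)=\frac1\rho\int\abs{\nabla^mu}^\rho$. For $\rho=2$, Theorem \ref{thm:source}
gives \eqref{fmm} on a cube as soon as the source condition holds near that cube.
Theorem \ref{thm:oracle} dispenses with source conditions and bounds the local
error by an ideal local risk, for every $\ud\in L^2$. As a consequence the range
\eqref{glm} grows to all $0<s\le2m+1$ and $1\le p\le\infty$, in every dimension,
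subject only to the natural embedding conditions. The results also apply to all
mildly ill-posed operators.

\begin{example}\label{ex:intro}
Let $K=\Id$ on the circle, let $J(u)=\frac12\int\abs{u'}^2$ and test the residual
on dyadic intervals. Suppose that $\ud$ is piecewise $C^3$ with finitely many
jumps and kinks, like the test signal in \cite[Ex.~1.1]{FMM}. Then
$J(\ud)=\infty$, and neither \eqref{fmm} nor \eqref{glm} applies. We shall see
that $\norm{\hat u-\ud}_{L^2}=\mathcal O(\bs^{6/7})$. Up to the logarithm this is
the minimax rate for $C^3$-functions without any singularity.
\end{example}

The local results have restrictions. We work on the torus, we enlarge the
thresholds by an arbitrary factor $\kappa>1$, and the dictionary consists of
dyadic cubes or of vaguelettes. The system of all cubes is not covered, and
neither is total variation in dimension $d\ge3$.

The proofs rest on an interior estimate for \eqref{opt} that does not depend on
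the data outside a cube. Its pattern is that of the classical Caccioppoli
inequality \cite{Gia}, and it uses a Whitney decomposition \cite{Ste}. The
difficulty is that multiplying by a cut-off function violates the constraints.
The new step is the construction of a feasible substitute for this product. The
passage from a locally optimal scale to global risk bounds follows
\cite{Nem85,DJ,LMS}.

Section \ref{defs} fixes notation. Section \ref{gen} contains the main results,
and Section \ref{appl} applies them to Besov classes, to saturation and to
imaging. All proofs are in Appendix \ref{app}.

\section{Basic Definitions}\label{defs}

The spaces $U$ and $V$ are separable, and $J:U\to\R\cup\{\infty\}$ is proper,
convex and lower semi-continuous. The \emph{Bregman-divergence} with respect to
$\xi\in\partial J(u)$ is
\[
  D_J^\xi(v,u)=J(v)-J(u)-\inner{\xi}{v-u}.
\]
If $K^*p^\dagger\in\partial J(\ud)$, then $\ud$ satisfies the \emph{source
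condition} with source element $p^\dagger$ \cite{BO}. In that case $\ud$
minimises $J$ among the solutions of $Ku=K\ud$.

Let $\Dy_j$ be the partition of $\T^d=\R^d/\mathbb Z^d$ into dyadic cubes $Q$ of
\emph{level} $j$, that is, of side $\ell_Q=2^{-j}$. We write $tQ$ for the
concentric cube of side $t\ell_Q$ and $h_Q$ for the average of a function $h$ over
$Q$. For $j\ge2$ we identify $3Q$ with a cube in $\R^d$. Function spaces on a cube
refer to its interior.

By $\nabla^mu$ we denote the tensor of $m$-th derivatives, with the Euclidean
norm. We put $\X=W^{m,\rho}$ if $\rho>1$. If $\rho=1$, then $\X$ consists of those
$u\in W^{m-1,1}$ for which $\nabla^mu$ is a finite measure, and integrals of
$\abs{\nabla^mu}$ are understood accordingly. Besides the Sobolev embeddings,
which are the same for $\X$ and $W^{m,\rho}$, we use three standard facts.
\begin{itemize}
\item \emph{Bramble--Hilbert lemma.} For $h\in\X(Q)$ there is a polynomial $\pi$
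of degree $<m$ with
$\norm{\nabla^i(h-\pi)}_{L^\rho(Q)}\le C\ell_Q^{m-i}\norm{\nabla^mh}_{L^\rho(Q)}$
for all $i<m$.
\item \emph{Interior regularity.} If $\ell_Q=1$, then
$\norm{h}_{C^{2m-1}(Q)}\le C\norm{\Delta^mh}_{L^\infty(\frac32Q)}
+C\norm{h}_{H^m(\frac32Q)}$.
\item \emph{Whitney's inequality} (see \cite{DP}). Let $\omega_r(h,\cdot)_p$ be
the $r$-th modulus of smoothness in $L^p(\T^d)$. There are polynomials $P_Q$ of
degree $<r$ such that the sequence $(\norm{h-P_Q}_{L^p(3Q)})_{Q\in\Dy_j}$ has
$\ell^p$-norm at most $C\omega_r(h,2^{-j})_p$.
\end{itemize}

\section{Global and Local Error Bounds}\label{gen}

\subsection{The Optimal Rate for an Arbitrary Dictionary}

Let $\phi_1,\dots,\phi_N\in\overline{\ran(K)}$ with $0<\norm{\phi_n}\le1$. Put
$\norm{v}_N=\max_{n\le N}\abs{\inner{v}{\phi_n}}$ and let
$\Gamma_N=\E\norm{\eps}_N$ be the Gaussian width of the dictionary. For $B>0$ let
$\mathcal S(J,B)$ be the set of pairs $(\ud,p^\dagger)$ with
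\[
  K^*p^\dagger\in\partial J(\ud),\qquad p^\dagger=\sum_{n=1}^Nb_n\phi_n,\qquad
  \sum_{n=1}^N\abs{b_n}\le B.
\]
This is the class of \cite[Ass.~3.7]{FMM} with $\err_N=0$. Its minimax risk is
\[
  \mathcal R(J)=\inf_{\tilde u}\ \sup_{(\ud,p^\dagger)\in\mathcal S(J,B)}
  \E\,D_J^{K^*p^\dagger}(\tilde u,\ud),
\]
where $\tilde u$ runs through all estimators in the model \eqref{model}.

\begin{theorem}\label{thm:width}
For every $K$, every such dictionary and all $B,\sigma>0$,
\[
  \tfrac17B\sigma\Gamma_N\le\sup_J\mathcal R(J)\le2B\sigma\Gamma_N,
\]
the supremum being over all $J$ with $\mathcal S(J,B)\ne\emptyset$. The lower
bound holds for a smooth and coercive $J$. If all thresholds in \eqref{opt} equal
the $(1-\alpha)$-quantile of $\norm{\eps}_N$ and
$(\ud,p^\dagger)\in\mathcal S(J,B)$, then with probability at least $1-\alpha$
every SMRE satisfies
\[
  D_J^{K^*p^\dagger}(\hat u,\ud)\le
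  2B\sigma\bigl(\Gamma_N+\sqrt{2\log(1/\alpha)}\bigr).
\]
\end{theorem}

\begin{remark}
The upper bounds follow the arguments of \cite{BO,FMM}; the lower bound is the new
part. By Sudakov's inequality, $\Gamma_N\asymp\sqrt{\log N}$ whenever $N^c$ of the
atoms are $c$-separated for a fixed $c>0$, as is the case for normalised
indicators of dyadic cubes. If $N$ is a power of $1/\sigma$, the optimal rate is
then exactly $\bs$. The least favourable $J$ depends on $\sigma$ and $N$. Thus the
theorem concerns bounds that hold for all penalties, and particular penalties may
allow more.
\end{remark}

\subsection{Localised Dictionaries and SMR-Estimation}

The following setting is in force from now on.

\begin{assumption}\label{ass}
Let $U=L^2(\T^d)$, $m\ge1$, $1\le\rho<\infty$ and $m/d\ge1/\rho-1/2$. Let
$J(u)=\frac1\rho\int\abs{\nabla^mu}^\rho$ on $\X$ and $J=\infty$ elsewhere. The
atoms $\phi_\lambda$ have levels $\abs\lambda\in\{0,1,\dots\}$ and satisfy
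\[
  \norm{\phi_\lambda}\le1,\qquad K^*\phi_\lambda=2^{-\beta\abs\lambda}\psi_\lambda
\]
for some $\beta\ge0$, in one of two ways.
\begin{enumerate}
\item[\rm(C)] $K=\Id$, $\beta=0$, and the $\psi_\lambda$ of level $j$ are the
functions $\abs Q^{-1/2}\chi_Q$ with $Q\in\Dy_j$. We put $r_0=1$.
\item[\rm(W)] $\{\psi_\lambda\}$ is a periodised orthonormal tensor basis of
Daubechies wavelets of class $C^{m+1}$ with $r_0>m$ vanishing moments. The
constant function has level $0$.
\end{enumerate}
\end{assumption}

Case (C) is the dictionary of \cite[Ex.~4.9]{FMM}, which is also used in
\cite{GLM,ALM}. Case (W) is the vaguelette dictionary of \cite{Don95b,AM}. After a
rescaling of $K$ and $\sigma$, it is available for every operator with
$\norm u_{H^{-\beta}}\le C\norm{Ku}$. Indeed, for sufficiently smooth wavelets the
functional $Ku\mapsto\inner u{\psi_\lambda}$ then has norm at most
$C2^{\beta\abs\lambda}$.

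\begin{definition}\label{def:smre}
Fix $\kappa>1$ and $\alpha\in(0,1)$, and put
\[
  \tau_j=2+\sqrt{2\log(2^d/\alpha)}+\sqrt{2\log 2^{jd}},\qquad
  \gamma_j=\kappa\sigma\tau_j2^{\beta j},\qquad c_\kappa=\tfrac12(1-\kappa^{-1}).
\]
An SMRE $\hat u$ is any solution of \eqref{opt} with the thresholds
$t_\lambda=\kappa\tau_{\abs\lambda}$. We write $\gamma_Q=\gamma_j$ for
$Q\in\Dy_j$, and $\G_\alpha$ for the event that
$\abs{\eps(\phi_\lambda)}\le\tau_{\abs\lambda}$ for all $\lambda$.
\end{definition}

In case (C) this is the scale-calibrated statistic of \cite[Sec.~4.2]{FMM}, which
originates in \cite{DS}. The quantities that govern the local error are the
following.

\begin{definition}
Let $r=2m+r_0$ if $\rho=2$, and $r=m$ otherwise. For a dyadic cube $Q$ of level at
least $2$ put
\[
  E_Q=\min\bigl\{\norm{\ud-\pi}_{L^2(3Q)}:\ \pi\text{ a polynomial of degree}<r\bigr\}.
\]
We call $Q$ \emph{flat} if $E_Q\le c_\kappa\gamma_Q$. A pair $(\nu,q)$, with an
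integer $\nu\ge0$ and $1\le q\le\infty$, is \emph{admissible} if $\nu<m$ and
$W^{m,\rho}\subset W^{\nu,q}$, or if $\rho=2$ and $\nu<2m$.
\end{definition}

The pair $(0,2)$ is always admissible. The pair $(0,\infty)$ is admissible if
$\rho=2$ or $m>d/\rho$. In this section, constants $C$ depend only on
$d,m,\rho,\kappa,\beta,\nu,q$ and the wavelet basis. In particular they do not
depend on $\ud$, $\sigma$, $\alpha$ or the cube.

Definition \ref{def:smre} uses infinitely many constraints. The second part of the
next result shows that finitely many give the same estimator.

\begin{proposition}\label{prop:exist}
Let $\ud\in L^2(\T^d)$.
\begin{enumerate}[\rm(i)]
\item The event $\G_\alpha$ has probability at least $1-\alpha$, and on it an SMRE
exists.
\item Let $j\ge2$ be such that all cubes in $\Dy_j$ are flat, and let
$n\ge C(j+\log(1/\alpha))$. On $\G_\alpha$, deleting all constraints of level
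above $n$ does not change the set of SMREs. If $m/d>1/\rho-1/2$, then $n\ge j+C$
suffices.
\end{enumerate}
\end{proposition}

For example, if $\ud$ is bounded and $m/d>1/\rho-1/2$, then
$\mathcal O(\sigma^{-2})$ atoms suffice.

\subsection{Local Convergence Rates}

For $\rho=2$ the source condition reads $(-\Delta)^m\ud=K^*p^\dagger$, and the
Bregman-divergence is $\frac12\int\abs{\nabla^m(\hat u-\ud)}^2$. Both can be
restricted to a cube. For a finitely supported sequence $b=(b_\lambda)$ put
\[
  \err_Q(b)=\Bigl\lVert(-\Delta)^m\ud-K^*\sum_\lambda b_\lambda\phi_\lambda
  \Bigr\rVert_{H^{-m}(3Q)},
\]
where the norm is dual to $\norm{\nabla^m\cdot}_{L^2}$ on $H^m_0(3Q)$.

\begin{theorem}\label{thm:source}
Let $\rho=2$, let $Q$ be a dyadic cube of level at least $2$, and let
$\ud\in L^2(\T^d)$ belong to $H^m(3Q)$. On $\G_\alpha$, every SMRE satisfies
\[
  \int_Q\abs{\nabla^m(\hat u-\ud)}^2\le
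  C\inf_b\Bigl(\sigma\sum_\lambda\tau_{\abs\lambda}\abs{b_\lambda}+\err_Q(b)^2\Bigr)
  +C\ell_Q^{-2m}\gamma_Q^2 .
\]
\end{theorem}

For fixed $Q$ and $\alpha=\sigma$, the last term is $\mathcal O(\bs^2)$. Under a
global source condition we have
$\err_Q(b)\le C\norm K\norm{p^\dagger-\sum b_\lambda\phi_\lambda}$, and summing
over $Q\in\Dy_2$ returns \eqref{fmm} with $\err_N^2$ in place of $\err_N$. A global
trade-off of this kind is the approximate source condition of \cite{GLM}. What is
new is that nothing is required of $\ud$ outside $3Q$.

The next theorem needs no source condition. For a dyadic cube $Q_0$ and $x\in Q_0$
define
\begin{equation}\label{psi}
  \Psi(x)=\ell_{Q_0}^{-\nu-d/2}\gamma_{Q_0}
  +\sum_{Q\text{ dyadic},\ x\in Q\subseteq Q_0}\ell_Q^{-\nu-d/2}\min(E_Q,\gamma_Q).
\end{equation}
At each scale, $\Psi$ takes the smaller of the local approximation error and the
noise level, as does the ideal risk of \cite{DJ}.

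\begin{theorem}\label{thm:oracle}
Let $(\nu,q)$ be admissible, let $Q_0$ be a dyadic cube of level at least $2$, and
let $\ud\in L^2(\T^d)$. If $\nu\ge1$, assume that $\ud\in W^{\nu,1}(3Q_0)$. On
$\G_\alpha$, every SMRE satisfies
\[
  \norm{\nabla^\nu(\hat u-\ud)}_{L^q(Q_0)}\le C\norm\Psi_{L^q(Q_0)}.
\]
If $(\nu,\infty)$ is admissible, then
$\abs{\nabla^\nu(\hat u-\ud)(x)}\le C\Psi(x)$ for almost every $x\in Q_0$.
\end{theorem}

\begin{remark}
The event $\G_\alpha$ involves only the noise, so the bounds hold simultaneously
for all cubes and all $\ud$. Along sequences $\sigma_k\to0$ with
$\sum_k\alpha_k<\infty$, they hold almost surely for all large $k$ by the
Borel--Cantelli lemma. This is the mode of convergence used in \cite{FMM}.
\end{remark}

\section{Applications and Examples}\label{appl}

In this section $\alpha=\sigma\le1/2$. Constants may also depend on the smoothness
class or function under consideration.

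\subsection{Adaptation over Besov Classes}

For $0<s\le r$ and $1\le p\le\infty$, let $\mathcal B^s_p(L)$ be the set of
$u\in L^p(\T^d)$ with $\omega_r(u,t)_p\le Lt^s$ for all $t>0$. It contains a ball
of $B^s_{p,\infty}$ if $s<r$, and a ball of $W^{r,p}$ if $s=r$.

\begin{corollary}\label{cor:besov}
Let $(\nu,q)$ be admissible, $s\le r$, $s>d/p-d/2$ and $s-\nu>d(1/p-1/q)_+$. Put
$\vartheta=\min(\vartheta_1,\vartheta_2)$, where
\[
  \vartheta_1=\frac{s-\nu}{s+\beta+d/2},\qquad
  \vartheta_2=\frac{s-\nu-d/p+d/q}{s+\beta+d/2-d/p}.
\]
On $\G_\sigma$, for all $\ud\in\mathcal B_p^s(L)$ and every SMRE,
\[
  \norm{\nabla^\nu(\hat u-\ud)}_{L^q}\le C\bs^{\vartheta},
\]
with an additional factor $\log(1/\sigma)$ if
$q(2\nu+2\beta+d)=p(2s+2\beta+d)<\infty$. A number of atoms polynomial in
$1/\sigma$ suffices.
\end{corollary}

These are the classical minimax exponents. For $K=\Id$ the known lower bound is of
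order $\sigma^\vartheta$, and of order $\bs^\vartheta$ if $q=\infty$ or
$\vartheta_2<\vartheta_1$ \cite{Nem85,DJKP,LMS}. In the latter cases the SMRE is
therefore optimal including the logarithm. For $\rho=2$ in case (C), the corollary
fills the gap $(m,m+1)$ in \eqref{glm}, passes the limit $2m$, admits the spatially
inhomogeneous classes with small $p$, and holds for all $d$.

The estimator also adapts to the smoothness at a single point.

\begin{corollary}\label{cor:point}
Let $(0,\infty)$ be admissible, $0<s\le r$ and $\ud\in L^2(\T^d)$. Suppose that
$\abs{\ud(x)-\pi(x)}\le L\abs{x-x_0}^s$ near $x_0$ for a polynomial $\pi$ of degree
$<r$. For small $\sigma$, on $\G_\sigma$,
\[
  \abs{\hat u-\ud}\le C\bs^{s/(s+\beta+d/2)}
\]
almost everywhere in a neighbourhood of $x_0$ that depends on $\sigma$.
\end{corollary}

For $K=\Id$ this is the adaptive pointwise rate, in which the logarithm cannot be
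avoided \cite{Lep}.

\subsection{Saturation}

For dyadic cubes and $\rho=2$, the restriction $s\le2m+1$ is a property of the
estimator and not of the proof.

\begin{proposition}\label{prop:sat}
Consider case {\rm(C)} with $\rho=2$, so that $r=2m+1$. For every non-constant
$\ud\in C^{r}(\T^d)$ there are $c,C>0$ such that for small $\sigma$, on
$\G_\sigma$,
\[
  c\,\bs^{r/(r+d/2)}\le\norm{\hat u-\ud}_{L^2}\le C\,\bs^{r/(r+d/2)}.
\]
\end{proposition}

\begin{remark}
In the same setting let the source element be H\"older continuous with exponent
$t\in(0,1]$. Corollary \ref{cor:besov}, with $\nu=m$, $p=q=2$ and $s=2m+t$, bounds
the Bregman-divergence by $C\bs^{2(m+t)/(2m+t+d/2)}$. For $t>d/2$ this is
polynomially smaller than the rate $\bs$ stated in \cite[Ex.~4.9]{FMM}. For $t<d/2$
it is larger, but it is minimax up to the logarithm, so the rate $\bs$ cannot hold
uniformly there. The discrepancy comes from \cite[Lem.~B.5]{FMM}, whose bound on
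the sum of the coefficients omits the number of cubes per level. We do not use that
lemma.
\end{remark}

\subsection{Total-Variation Penalties in Imaging}

Let $d=2$ and $m=\rho=1$, so that $J$ is the total variation. The operator may be
the identity or, in case (W), a mildly ill-posed blur.

\begin{corollary}\label{cor:tv}
Let $\ud\in L^2(\T^2)$ and fix a dyadic square $Q_0$ of level at least $2$. On
$\G_\sigma$ the following holds for every SMRE.
\begin{enumerate}[\rm(i)]
\item If $\ud$ is constant on $3Q_0$, then $\norm{\hat u-\ud}_{L^2(Q_0)}\le C\bs$.
\item If $\int_{3Q_0}\abs{\nabla\ud}\le L$, then
$\norm{\hat u-\ud}_{L^q(Q_0)}\le C\bs^{1/(2+\beta)}$ for
$1\le q<\frac{2+\beta}{1+\beta}$.
\end{enumerate}
\end{corollary}

Thus texture of infinite variation in one part of an image does not affect the rate
in another. In this range of $q$, the bounds of \cite{ALM,AM} are of order
$\sigma^{1/(2+\beta)}\log(1/\sigma)$. They require the whole image to be bounded
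and of bounded variation, and they add a sup-norm constraint to \eqref{opt}.

\appendix

\section{Proofs}\label{app}

\subsection{Proof of the global result}

\begin{proof}[Proof of Theorem \ref{thm:width}]
\emph{Upper bounds.} For $(\ud,p^\dagger)\in\mathcal S(J,B)$ and all $u\in U$,
\begin{equation}\label{basic}
  0\le D_J^{K^*p^\dagger}(u,\ud)\le J(u)-J(\ud)+B\norm{Y-Ku}_N+B\sigma\norm\eps_N .
\end{equation}
Hence $J(u)+B\norm{Y-Ku}_N$ is bounded below. Let $\tilde u$ minimise it up to
$\iota>0$. A measurable choice exists, since the functional is uniformly Lipschitz
in the finitely many data $Y(\phi_n)$. Comparison with $\ud$ and \eqref{basic} bound
the divergence of $\tilde u$ by $\iota+2B\sigma\norm\eps_N$. Now take expectations
and let $\iota\to0$.

By Gaussian concentration, the $(1-\alpha)$-quantile $t$ of $\norm\eps_N$ is at most
$\Gamma_N+\sqrt{2\log(1/\alpha)}$. If $\norm\eps_N\le t$, then $J(\hat u)\le J(\ud)$,
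and \eqref{basic} gives the bound $2B\sigma t$.

\emph{Lower bound.} Let $H$ be the span of the dictionary and $P$ the orthogonal
projection onto $H$. As $H\subset\overline{\ran(K)}$ has finite dimension, there are
linear maps $S_0:H\to U$ with $KS_0$ arbitrarily close to the inclusion of $H$. With
$S=S_0(PKS_0)^{-1}$ we can thus arrange $PKS=\Id_H$ and $\norm{KS}\le1.1$. Put
$\varsigma=\sigma/1.1$. With $Z$ standard Gaussian in $H$, define
\[
  F_a(y)=\E\norm{y+aZ}_N,\qquad F=F_\varsigma,\qquad
  J(u)=BF(PKu)+\norm{u-SPKu}^2 .
\]
The functional $J$ is smooth, convex and coercive. The gradient of $F$ takes values
in the absolutely convex hull of the dictionary. For $\mu\in H$, the pair $\ud=S\mu$,
$p^\dagger=B\nabla F(\mu)$ therefore lies in $\mathcal S(J,B)$, and
\[
  D_J^{K^*p^\dagger}(u,\ud)\ge B\,D_F(PKu,\mu),\qquad
  D_F(y,\mu):=F(y)-F(\mu)-\inner{\nabla F(\mu)}{y-\mu}.
\]

Let $\mu\sim\mathcal N(0,\varsigma^2\Id_H)$ be independent of $Z$, and put
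$X=\mu+\varsigma Z$. Adding to $KSX$ an independent Gaussian process with covariance
$\sigma^2\Id-\varsigma^2KS(KS)^*\ge0$ reproduces the law of $Y$ given $\mu$. Hence
$\mathcal R(J)/B$ is at least the Bayes risk of estimating $\mu$ from $X$ under the
loss $D_F$.

Given $X$, the law of $\mu$ is $\mathcal N(X/2,\frac12\varsigma^2\Id_H)$. Put
$a=\varsigma\sqrt{3/2}$. Since $F_a(y)=(a/\varsigma)F(\varsigma y/a)$,
\[
  \E[\nabla F(\mu)\mid X]=\nabla F_a(X/2)=\nabla F(y^*),\qquad
  y^*:=X/\sqrt6\sim\mathcal N(0,\tfrac13\varsigma^2\Id_H).
\]
So $y^*$ minimises the convex function $y\mapsto\E[D_F(y,\mu)\mid X]$. The Bayes risk
equals $h(\varsigma/\sqrt3)-h(\varsigma)$, where
\[
  h(t)=\E\bigl[F(tZ)-\inner{\nabla F(tZ)}{tZ}\bigr]
  =\Bigl(1-t\frac{d}{dt}\Bigr)\Gamma_N\sqrt{\varsigma^2+t^2}
  =\frac{\Gamma_N\varsigma^2}{\sqrt{\varsigma^2+t^2}} .
\]
Its value is $(\sqrt3/2-1/\sqrt2)\varsigma\Gamma_N\ge\sigma\Gamma_N/7$.
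\end{proof}

\subsection{A feasible cut-off and the interior estimate}

From here on we argue on $\G_\alpha$. With
$y_\lambda=2^{\beta\abs\lambda}Y(\phi_\lambda)$, the constraints read
$\abs{y_\lambda-\inner u{\psi_\lambda}}\le\gamma_{\abs\lambda}$, and $\ud$ satisfies
them with $\gamma_{\abs\lambda}/\kappa$ on the right. Put $\theta=1-c_\kappa$.

Fix an SMRE $\hat u$, a dyadic cube $Q$ of level at least $2$, and $f\in\X(3Q)$ with
\begin{equation}\label{close}
  \norm{\ud-f}_{L^2(3Q)}\le c_\kappa\gamma_Q .
\end{equation}
For every $\psi_\lambda$ that is supported in $3Q$ and whose level is at least that
of $Q$, it follows that
\begin{equation}\label{slack}
  \abs{y_\lambda-\inner f{\psi_\lambda}}\le\theta\gamma_{\abs\lambda}.
\end{equation}

We pass to \emph{normalised units}. Dilate the torus so that $\ell_Q=1$, preserving
$L^2$-norms. Shift the levels so that $Q$ has level $0$, and divide $\hat u$, $\ud$,
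$f$, the $y_\lambda$ and the $\gamma_j$ by $\gamma_Q$. This multiplies $J$ by a
constant. Put $a_j=2^{jd/2}\gamma_j$, and $a_R=a_j$ for a cube $R$ of level $j$.
Since $\tau_j\le\tau_{j+1}\le2\tau_j$,
\begin{equation}\label{growth}
  a_0=1,\qquad\sqrt2\le a_{j+1}/a_j\le2^A,\qquad A:=\beta+d/2+1 .
\end{equation}
Fix a smooth $\zeta$ with compact support in the interior of $3Q$, such that
$0\le\zeta\le1$ and $\zeta=1$ on $2Q$. Fix an integer $M\ge\rho(A+m)$ and put
\[
  \eta=\zeta^M,\qquad w=\hat u-f,\qquad I=\int\eta\abs{\nabla^mw}^\rho<\infty.
\]
Finally, fix $\varphi\in C_c^\infty((0,1)^d)$ with $0\le\varphi\le4/3$ and
$\int\varphi=1$. Let $\varphi_R$ be its affine copy on a cube $R$, which has average
$1$ over $R$.

\begin{lemma}\label{lem:cut}
In normalised units, $\norm w_{\X(2Q)}\le C(1+I)^{1/\rho}$. Moreover, there is
$v\in\X$, supported in $\supp\eta$ and orthogonal to all polynomials of degree
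$<r_0$, such that $\hat u-v$ satisfies all constraints and
\[
  \nabla^mv=\eta\nabla^mw-\eta G\quad\text{for a function $G$ with}\quad
  \int\eta\abs G^\rho\le\tfrac18I+C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to Whitney cubes.}
Let $\delta>0$ be small. Until $\delta$ is fixed, constants $C$ do not depend on it.
The maximal dyadic cubes $W$ with $\ell_W\le\delta\inf_W\zeta$ partition
$O=\{\zeta>0\}$. Put $W^+=DW$ with a constant $D\ge2$. In case (W) we take $D$ so
large that $W^+$ contains the supports of all wavelets and scaling functions that
meet $2W$ and whose level is at least that of $W$.

As $\zeta$ is Lipschitz and $W$ is maximal, for small $\delta$ we have on $W^+$
\begin{equation}\label{whit}
  \frac{\ell_W}{2\delta}\le\zeta\le\frac{3\ell_W}{\delta},\qquad
  C^{-1}\eta_W\le\eta\le C\eta_W,\qquad
  \abs{\nabla^i\eta}\le C\eta_W(\delta/\ell_W)^i\quad(i\le m).
\end{equation}
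In particular the cubes $W^+$ lie in $O$ and have bounded overlap. Put
\[
  X_W=\norm{\nabla^mw}_{L^\rho(W^+)},\qquad H_W=a_W\ell_W^{-m}\abs W^{1/\rho}.
\]
By \eqref{growth}, $a_W\le\ell_W^{-A}$. The choice of $M$ then gives
$\eta_WH_W^\rho\le(3/\delta)^M\abs W$, and so
\begin{equation}\label{sum}
  \sum_W\eta_W(\delta X_W+H_W)^\rho\le C\delta^\rho I+C\delta^{-M}.
\end{equation}

In each of the two cases we shall prove that
\begin{equation}\label{lower}
  \norm{\nabla^iw}_{L^\rho(W)}\le C\ell_W^{m-i}(X_W+H_W)\qquad(i<m).
\end{equation}
We shall also construct $z\in W^{m,\rho}$, vanishing outside $O$, such that
$v=\eta w-z$ has the required feasibility and orthogonality, and
\begin{equation}\label{corr}
  \norm{\nabla^mz}_{L^\rho(W)}\le C\eta_W(\delta X_W+H_W).
\end{equation}

These two estimates imply the lemma. The function
$\eta G:=\eta\nabla^mw-\nabla^m(\eta w)+\nabla^mz$ vanishes almost everywhere outside
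$O$. By Leibniz' rule, \eqref{whit}, \eqref{lower} and \eqref{corr}, its
$L^\rho(W)$-norm is at most $C\eta_W(\delta X_W+H_W)$. Now \eqref{sum} gives
$\int\eta\abs G^\rho\le C\delta^\rho I+C\delta^{-M}$, and we fix $\delta$ small
enough. Only boundedly many $W$ meet $2Q$, and for these $\eta\ge1/C$ on $W^+$. Hence
\eqref{lower} yields the bound on $\norm w_{\X(2Q)}$.

\medskip
\emph{Step 2: Case {\rm(C)}, a strictly feasible replacement for $w$.}
Fix $W$. For dyadic $R\subseteq W$ let $\xi_R=\abs R^{-1}Y(\chi_R)-f_R$. Outside a
fixed null event, each $\xi_R$ is the mean of the values at the children of $R$.
Feasibility of $\hat u$ and \eqref{slack} say that
\[
  \abs{w_R-\xi_R}\le a_R,\qquad\abs{\xi_R}\le\theta a_R .
\]
Let $\Dy_i(W)$ be the $i$-th generation of dyadic subcubes of $W$. Fix $k$ with
$\frac432^{-k/2}+\theta+4/k<1$ and put
\[
  \tilde w=(w_W-\xi_W)\varphi_W
  +\frac1k\sum_{i=k}^{2k-1}\ \sum_{S\in\Dy_i(W)}\xi_S\varphi_S .
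\]
This function is smooth and compactly supported in the interior of $W$. It satisfies
$\tilde w_W=w_W$ and $\abs{\nabla^i\tilde w}\le Ca_W\ell_W^{-i}$ for $i\le m$.

Let $R\in\Dy_j(W)$ with $j\ge1$. The inner sum with index $i\ge j$ has average $\xi_R$
over $R$. For $i<j$ it is bounded by $\frac432^{(i-j)/2}a_R$, by \eqref{growth}.
Therefore
\begin{equation}\label{strict}
  \abs{\tilde w_R-\xi_R}\le
  \Bigl(\tfrac432^{-j/2}+\mathbf 1_{\{j>k\}}\bigl(\theta+\tfrac4k\bigr)\Bigr)a_R
  \le\theta'a_R
\end{equation}
with a constant $\theta'<1$. Put $h=w-\tilde w$ on $W$. Then $h_W=0$,
$\abs{h_R}\le2a_R$ for all dyadic $R\subseteq W$, and
$\norm{\nabla^mh}_{L^\rho(W)}\le X_W+CH_W$.

\medskip
\emph{Step 3: Case {\rm(C)}, correction of the averages of $\eta h$.}
We want $v_R$ to be close to $\eta_Wh_R$ for all $R$. The product $\eta h$ need not
have this property, since the constraints need not control the first moments of $h$.
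We correct it on all scales.

Fix $i_0$ so large that a polynomial of degree $<m$ is determined by its averages over
the cubes in $\Dy_{i_0}(R)$. Let $\Pi_Rg$ be the polynomial of degree $<m$ whose
averages over these cubes fit those of $g$ in the least-squares sense. The linear map
$\Pi_R$ reproduces such polynomials and preserves the average over $R$. Moreover,
\[
  \norm{\Pi_Rg}_{L^\infty(R)}\le C\max_{S\in\Dy_{i_0}(R)}\abs{g_S},\qquad
  \norm{\nabla^i(g-\Pi_Rg)}_{L^\rho(R)}\le C\ell_R^{m-i}\norm{\nabla^mg}_{L^\rho(R)}
\]
for $i<m$, the latter by the Bramble--Hilbert lemma. Taking $g=w$ and $R=W$ proves
\eqref{lower}.

For dyadic $R\subseteq W$ define
\[
  t_R=(\eta\,\Pi_Rh)_R,\qquad e_R=(\eta h)_R-t_R,\qquad
  c_R=e_R-2^{-d}\sum_{R'}e_{R'}=2^{-d}\sum_{R'}t_{R'}-t_R,
\]
where $R'$ runs through the children of $R$. On $W$ we have
$\abs{\eta-\eta_W}\le C\delta\eta_W$, and on $R$ we have $\abs{\Pi_Rh}\le Ca_R$. Since
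$h_R$ is the mean of the $h_{R'}$, it follows that
\begin{equation}\label{size}
  \abs{t_R-\eta_Wh_R}\le C\delta\eta_Wa_R,\qquad\abs{c_R}\le C\delta\eta_Wa_R .
\end{equation}
On the other hand, $e_R=((\eta-\eta_R)(h-\Pi_Rh))_R$. For $R\in\Dy_i(W)$ this gives
\begin{equation}\label{smooth}
  \abs{e_R}+\abs{c_R}\le
  C\delta\eta_W2^{-i}\ell_R^m\abs R^{-1/\rho}\norm{\nabla^mh}_{L^\rho(R)} .
\end{equation}

On $W$ we set
\[
  z=\eta\tilde w+t_W\varphi_W+\sum_{R\subseteq W}c_R\varphi_R .
\]
By \eqref{smooth}, the $m$-th derivatives of generation $i$ of the series have
$L^\rho$-norm at most $C\delta\eta_W2^{-i}\norm{\nabla^mh}_{L^\rho(W)}$. So the series
converges in $W^{m,\rho}_0(W)$, and \eqref{corr} holds. By \eqref{sum}, the pieces add
up to a function $z\in W^{m,\rho}$ that vanishes outside $O$.

It remains to check the constraints. The sum $\sum_{S\subseteq R}c_S\abs S/\abs R$
telescopes to $e_R$, because by \eqref{smooth} the mean of $\abs{e_S}$ over a
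generation tends to zero. Hence $v=\eta w-z$ has the averages
\[
  v_R=t_R-t_W(\varphi_W)_R-\sum_{R\subsetneq S\subseteq W}c_S(\varphi_S)_R .
\]
Thus $v_W=0$. For $R\subsetneq W$ we obtain $\abs{v_R-\eta_Wh_R}\le C\delta\eta_Wa_R$
from \eqref{size}, \eqref{growth} and $h_W=0$. Together with \eqref{strict} this
yields
\begin{align*}
  \abs{w_R-v_R-\xi_R}
  &\le(1-\eta_W)\abs{w_R-\xi_R}+\eta_W\abs{\tilde w_R-\xi_R}+C\delta\eta_Wa_R\\
  &\le\bigl(1-\eta_W(1-\theta'-C\delta)\bigr)a_R\le a_R
\end{align*}
for small $\delta$. Any dyadic cube that is not a proper subcube of some $W$ contains
each $W$ that it meets, so $v$ has average zero over it. Hence $\hat u-v$ is feasible
and $\int v=0$.

\medskip
\emph{Step 4: Case {\rm(W)}.}
Choose points $x_\lambda\in\supp\psi_\lambda$ and let
$\Lambda=\{\lambda:2^{-\abs\lambda}\le\delta\zeta(x_\lambda)\}$. For
$\lambda\in\Lambda$ and small $\delta$ we have $\zeta\ge\zeta(x_\lambda)/2$ on
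$\supp\psi_\lambda$, so this support lies in $O$. With
$w_\lambda=\inner w{\psi_\lambda}$ put
\[
  v=\sum_{\lambda\in\Lambda}\eta(x_\lambda)w_\lambda\psi_\lambda\in L^2,\qquad
  z=\eta w-v .
\]
Then $v$ is orthogonal to polynomials of degree $<r_0$. For $\lambda\in\Lambda$, the
coefficient of $\hat u-v$ is a convex combination of those of $\hat u$ and $f$. The
other coefficients are those of $\hat u$. By \eqref{slack}, $\hat u-v$ is feasible,
and $\abs{w_\lambda}\le2\gamma_{\abs\lambda}$ on $\Lambda$.

Fix $W$ of level $l$, and let $P$ be the orthogonal projection onto the levels
$\le l$. Write $w=(\hat u-\ud)+(\ud-f)$. All wavelet coefficients of the first summand
are bounded by $2\gamma_{\abs\lambda}$. The second summand has $L^2(3Q)$-norm at most
$\gamma_l$, which bounds its scaling coefficients. With \eqref{growth} we get
\[
  \abs{\nabla^iPw}\le Ca_W\ell_W^{-i}\quad\text{on }2W\qquad(i\le m).
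\]
Let $\psi_\lambda$ have level $j>l$ and meet $2W$. By the vanishing moments and the
Bramble--Hilbert lemma,
$\abs{w_\lambda}\le C2^{-j(m+d/2-d/\rho)}\norm{\nabla^mw}_{L^\rho(\supp\psi_\lambda)}$.
Hence
\begin{equation}\label{level}
  \Bigl\lVert\sum_{\abs\lambda=j}\abs{w_\lambda}\abs{\nabla^i\psi_\lambda}
  \Bigr\rVert_{L^\rho(2W)}\le C2^{-j(m-i)}X_W\qquad(i\le m).
\end{equation}
Summing over $j>l$ proves \eqref{lower}.

By \eqref{whit}, a wavelet that meets $2W$ belongs to $\Lambda$ if its level exceeds
$l$, and does not if its level is below $l-2$. On $2W$ we therefore have
\[
  z=\eta Pw-\sum_{\lambda\in\Lambda,\ l-2\le\abs\lambda\le l}
  \eta(x_\lambda)w_\lambda\psi_\lambda
  +\sum_{\abs\lambda>l}\bigl(\eta-\eta(x_\lambda)\bigr)w_\lambda\psi_\lambda .
\]
The $i$-th derivatives of the first two terms are bounded by $C\eta_Wa_W\ell_W^{-i}$.
In the last term, for $\abs\lambda=j$ and $0\le k\le m$, we have
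$\abs{\nabla^k(\eta-\eta(x_\lambda))}\le C\delta\eta_W2^{l-j}2^{jk}$ on
$\supp\psi_\lambda$. The factor $2^{l-j}$ makes \eqref{level} summable also for $i=m$,
and
\[
  \norm{\nabla^iz}_{L^\rho(2W)}\le C\ell_W^{m-i}\eta_W(\delta X_W+H_W)\qquad(i\le m).
\]
This contains \eqref{corr}. Finally, $z$ vanishes outside $O$. Decompose it by a
partition of unity on $O$ that is subordinate to the cubes $2W$ and has $i$-th
derivatives bounded by $C\ell_W^{-i}$. By the last estimate and \eqref{sum}, the
resulting series converges in $W^{m,\rho}$.
\end{proof}

Since $\nabla^m(w-v)=(1-\eta)\nabla^mw+\eta G$, convexity of $\abs\cdot^\rho$ gives
\begin{equation}\label{gain}
  \Theta:=\int\abs{\nabla^m(w-v)}^\rho-\int\abs{\nabla^mw}^\rho
  \le-I+\int\eta\abs G^\rho\le-\tfrac78I+C .
\end{equation}
This leads to the interior estimate, which we state in the original units.

\begin{lemma}\label{lem:int}
Let $f$ be a polynomial of degree $<r$ that satisfies \eqref{close}, and let $(\nu,q)$
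be admissible. Then
\[
  \norm{\nabla^\nu(\hat u-f)}_{L^q(Q)}\le C\abs Q^{1/q}\ell_Q^{-\nu-d/2}\gamma_Q .
\]
\end{lemma}

\begin{proof}
We use normalised units. If $\rho\ne2$, then $\nabla^mf=0$. If $\rho=2$, then
$(-\Delta)^mf$ has degree $<r_0$, so $\int\nabla^mf\cdot\nabla^mv=0$. In both cases
$\Theta=\rho\,(J(\hat u-v)-J(\hat u))$, which is non-negative because $\hat u-v$ is
feasible. Now \eqref{gain} gives $I\le C$, and Lemma \ref{lem:cut} gives
$\norm w_{\X(2Q)}\le C$. For $\rho\ne2$ the Sobolev embedding finishes the proof.

For any $\rho$, choose $q_0\ge2$ with $W^{m,\rho}\subset L^{q_0}$. We can take $q_0>2$
if $m/d>1/\rho-1/2$. If $\psi_\lambda$ has level $j\ge0$ and is supported in $2Q$,
then \eqref{slack} and H\"older's inequality give
\begin{equation}\label{inactive}
  \abs{y_\lambda-\inner{\hat u}{\psi_\lambda}}\le\theta\gamma_j+C2^{-jd(1/2-1/q_0)} .
\end{equation}

Now let $\rho=2$. Choose a constant $j_1$ so large that the right-hand side of
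\eqref{inactive} is at most $\frac{1+\theta}2\gamma_j$ for $j>j_1$, and that all atoms
and scaling functions of level $\ge j_1$ meeting $\frac32Q$ are supported in $2Q$. Let
$g\in C_c^\infty(\frac32Q)$. In case (C) put $Pg=\sum_Sg_S\varphi_S$, where $S$ runs
through the cubes of level $j_1$. In case (W) let $Pg$ be the projection onto the
levels $\le j_1$.

The function $g-Pg$ is supported in $2Q$ and is orthogonal to polynomials of degree
$<r_0$. It is also orthogonal to all atoms, except those of level $>j_1$ supported in
$2Q$. The constraints of these atoms hold with uniform slack, so $\hat u+t(g-Pg)$ is
feasible for small $\abs t$. Consequently $\int\nabla^m\hat u\cdot\nabla^m(g-Pg)=0$.
The same identity holds for $f$, and so
\[
  \Bigl\lvert\int\nabla^mw\cdot\nabla^mg\Bigr\rvert
  =\Bigl\lvert\int\nabla^mw\cdot\nabla^mPg\Bigr\rvert
  \le C\norm{\nabla^mPg}_{L^2}\le C\norm g_{L^1}.
\]
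Thus $\norm{\Delta^mw}_{L^\infty(\frac32Q)}\le C$, and interior regularity gives
$\norm w_{C^{2m-1}(Q)}\le C$.
\end{proof}

\subsection{Proofs of the local results}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
(i) There are at most $2^{(j+1)d}$ atoms of level $j$. The complement of $\G_\alpha$
therefore has probability at most
\[
  \sum_{j\ge0}2^{(j+1)d}e^{-\tau_j^2/2}\le\alpha e^{-2}\sum_{j\ge0}e^{-2\sqrt j}\le\alpha .
\]
On $\G_\alpha$, every smooth $u$ with $\norm{u-\ud}_{L^2}\le c_\kappa\gamma_0$ is
feasible. The constraints bound the mean, and $\X\subset L^2$. By the
Poincar\'e--Sobolev inequality, a minimising sequence is thus bounded in $L^2$. The
feasible set is weakly closed and $J$ is weakly lower semi-continuous, so a minimiser
exists.

(ii) Every atom of level $i>n$ is supported in $2Q$ for some $Q\in\Dy_j$. In the
original units, \eqref{inactive} shows that every SMRE satisfies
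\[
  \abs{y_\lambda-\inner{\hat u}{\psi_\lambda}}
  \le\theta\gamma_i+C\gamma_j2^{-(i-j)d(1/2-1/q_0)}\le\tfrac{1+\theta}2\gamma_i
  \qquad(\abs\lambda=i>n).
\]
The last step uses either $\gamma_i^2/\gamma_j^2\ge n/(C(j+\log(1/\alpha)))$ or
$q_0>2$. Now let $u'$ satisfy the constraints up to level $n$, with
$J(u')\le J(\hat u)$. Consider the set of $t\in[0,1]$ for which $(1-t)\hat u+tu'$
satisfies all constraints. It is closed and contains $0$. It is also open, because each
such function is an SMRE and hence has uniform slack above level $n$. So $u'$ is an
SMRE, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
Apply Lemma \ref{lem:cut} with $f=\ud$ and return to the original units. With
$\mathcal A=\ell_Q^{-2m}\gamma_Q^2$ we have
\[
  \Theta\le-\tfrac78I+C\mathcal A,\qquad\norm{\nabla^mv}_{L^2}^2\le3I+C\mathcal A .
\]
Minimality of $\hat u$ gives
$0\le2J(\hat u-v)-2J(\hat u)=\Theta-2\int\nabla^m\ud\cdot\nabla^mv$. Since $\hat u$ and
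$\hat u-v$ are both feasible,
$\abs{\inner{Kv}{\phi_\lambda}}\le2\kappa\sigma\tau_{\abs\lambda}$ for all $\lambda$.
As $v\in H_0^m(3Q)$, it follows for every $b$ that
\[
  \tfrac78I\le C\mathcal A+4\kappa\sigma\sum_\lambda\tau_{\abs\lambda}\abs{b_\lambda}
  +2\,\err_Q(b)\,(3I+C\mathcal A)^{1/2}.
\]
Young's inequality absorbs $I$ into the left-hand side, and $\eta=1$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Let $\pi_Q$ be the polynomial that attains $E_Q$. Dyadic subcubes of a flat cube are
flat. All sufficiently small cubes are flat, since $E_Q\le\norm\ud_{L^2(3Q)}$. Hence
the maximal flat dyadic subcubes of $Q_0$ form a finite partition of $Q_0$. Let $Q$ be
one of them.

Either $Q=Q_0$, or the parent $\tilde Q$ of $Q$ is not flat, in which case
$\min(E_{\tilde Q},\gamma_{\tilde Q})\ge c_\kappa\gamma_{\tilde Q}\ge\gamma_Q/C$. In
both cases $\ell_Q^{-\nu-d/2}\gamma_Q\le C\inf_Q\Psi$. By Lemma \ref{lem:int},
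\begin{equation}\label{part1}
  \norm{\nabla^\nu(\hat u-\pi_Q)}_{L^q(Q)}\le C\abs Q^{1/q}\inf_Q\Psi .
\end{equation}

Let $R\subseteq Q$ be dyadic and let $R'$ be a child of $R$. Then
$\norm{\pi_{R'}-\pi_R}_{L^2(R')}\le2E_R$, and $E_R=\min(E_R,\gamma_R)$ as $R$ is flat.
Equivalence of norms on polynomials gives
\[
  \abs{\nabla^\nu(\pi_{R'}-\pi_R)}\le C\ell_R^{-\nu-d/2}\min(E_R,\gamma_R)
  \quad\text{on }R'.
\]
The projection $\ud\mapsto\pi_R$ reproduces polynomials of degree $\nu<r$ and maps
$L^1(3R)$ to $L^\infty(3R)$ with norm at most $C/\abs R$. By Poincar\'e's inequality,
for $x\in R$,
\[
  \abs{\nabla^\nu\pi_R(x)-\nabla^\nu\ud(x)}
  \le\frac C{\abs R}\int_{3R}\abs{\nabla^\nu\ud-\nabla^\nu\ud(x)} .
\]
At Lebesgue points this tends to zero as $R$ shrinks to $x$. Telescoping along the
cubes that contain $x$ now shows that $\abs{\nabla^\nu(\ud-\pi_Q)}\le C\Psi$ almost
everywhere on $Q$. Together with \eqref{part1} this proves both assertions.
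\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Corollary \ref{cor:besov}]
We first show that
\begin{equation}\label{approx}
  \norm{(E_Q)_{Q\in\Dy_j}}_{\ell^p}\le C2^{-j(s+d/2-d/p)} .
\end{equation}
For $p\ge2$ this follows from the inequalities of Whitney and H\"older. For $p<2$ write
$\ud-P_Q=\sum_{i\ge j}g_i$ on $3Q$. Here, on $R\in\Dy_i$, the function $g_i$ equals
$P_R-P_Q$ if $i=j$, and $P_R-P_{\tilde R}$ with the parent $\tilde R$ if $i>j$. Since
$g_i$ is piecewise polynomial,
$\norm{g_i}_{L^2(3Q)}\le C2^{id(1/p-1/2)}\norm{g_i}_{L^p(3Q)}$. The $\ell^p$-norm over
$Q$ of the right-hand side is at most $C2^{-i(s+d/2-d/p)}$, and summing over $i$ gives
\eqref{approx}. In particular, Proposition \ref{prop:exist}(ii) applies with
$j=\mathcal O(\log(1/\sigma))$.

By Theorem \ref{thm:oracle}, applied to all $Q_0\in\Dy_2$, the error is at most
$C\bs+C\sum_{j\ge2}T_j$, where
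\[
  T_j=2^{j(\nu+d/2-d/q)}\norm{(\min(E_Q,\gamma_j))_{Q\in\Dy_j}}_{\ell^q}.
\]
Counting cubes gives the first of the following bounds, and \eqref{approx} gives the
others:
\begin{align}
  T_j&\le2^{j(\nu+d/2)}\gamma_j,\label{Ta}\\
  T_j&\le C2^{-j(s-\nu-d(1/p-1/q)_+)},\label{Tb}\\
  T_j&\le C\gamma_j^{1-p/q}2^{j(\nu+d/2-(s+d/2)p/q)}\qquad\text{if }p<q.\label{Tc}
\end{align}
Define real numbers $j_1\le j_2$ by
$2^{-j_1(s+\beta+d/2)}=2^{-j_2(s+\beta+d/2-d/p)}=\bs$. For $j\le j_2$ we have
$\gamma_j\le C\bs2^{\beta j}$. By \eqref{Ta}, the levels $j\le j_1$ contribute at most
$C\bs^{\vartheta_1}$. If $p\ge q$, so do the remaining levels, by \eqref{Tb}.

If $p<q$, then by \eqref{Tb} the levels $j>j_2$ contribute at most
$C\bs^{\vartheta_2}$. Between $j_1$ and $j_2$, \eqref{Tc} bounds $T_j$ by a geometric
sequence with end values $C\bs^{\vartheta_1}$ and $C\bs^{\vartheta_2}$. Its ratio is $1$
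only if $q(2\nu+2\beta+d)=p(2s+2\beta+d)$, and it has $\mathcal O(\log(1/\sigma))$
terms.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:intro}]
Here $r=3$. On each level, boundedly many $3Q$ contain a singularity. These cubes
contribute at most $C\sum_j\min(2^{-j/2},\gamma_j)\le C\bs\log(1/\sigma)$ to
$\sum_jT_j$. All other cubes have $E_Q\le C2^{-7j/2}$ and contribute at most
$C\bs^{6/7}$, as above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
Take the coarsest level on which $\ell_Q^{s+\beta+d/2}\le c\bs$, with a small constant
$c$. If $Q$ has this level and its closure contains $x_0$, then
$\norm{\ud-\pi}_{L^2(3Q)}\le C\ell_Q^{s+d/2}\le c_\kappa\gamma_Q$. Lemma \ref{lem:int}
gives $\abs{\hat u-\pi}\le C\ell_Q^{-d/2}\gamma_Q\le C\ell_Q^s$ on $Q$. Also
$\abs{\ud-\pi}\le C\ell_Q^s$ on $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
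The upper bound is Corollary \ref{cor:besov}. For the lower bound, note that
$p^\dagger=(-\Delta)^m\ud\in C^1$ is not constant, since $\ud$ is periodic and not
constant. So there are a ball and an index $i$ such that
$\abs{\partial_ip^\dagger}\ge c$ on the ball. Choose a dyadic length $\ell$ with
$\ell^{r+d/2}\asymp\bs$, and let $S$ be a dyadic cube of side $\ell$ in the ball. We
claim that $\norm{\hat u-\ud}_{L^2(S)}\ge c\bs$.

As $\gamma_S\ge\bs$, we may assume that
$\norm{\hat u-\ud}_{L^2(S)}\le c_\kappa\gamma_S$. Then the constraints of all cubes
$R\subseteq S$ hold with $\theta\gamma_R$ in place of $\gamma_R$. The function
$g=\partial_i\varphi_S$ has mean zero, so $\hat u+tg$ is feasible for small $\abs t$.
Hence $\int\hat u\,(-\Delta)^mg=0$, and
\[
  c\abs S\le\Bigl\lvert\int\varphi_S\,\partial_ip^\dagger\Bigr\rvert
  =\Bigl\lvert\int(\ud-\hat u)(-\Delta)^mg\Bigr\rvert
  \le C\ell^{-r}\abs S^{1/2}\norm{\hat u-\ud}_{L^2(S)} .
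\]
This proves the claim. There are at least $c\ell^{-d}$ such cubes, so
$\norm{\hat u-\ud}_{L^2}\ge c\ell^{-d/2}\bs\asymp\bs^{r/(r+d/2)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
In (i), all $E_Q$ in \eqref{psi} vanish. In (ii), the Poincar\'e--Sobolev inequality
gives $E_Q\le C\int_{3Q}\abs{\nabla\ud}$. So \eqref{approx} holds for the subcubes of
$Q_0$, with $s=p=1$. We use \eqref{Ta} for $j\le j_1$ and \eqref{Tc} for all $j>j_1$.
The latter bound decays geometrically, because $q(1+\beta)<2+\beta$ and
$\tau_j\le C(j+\log(1/\sigma))^{1/2}$. Both sums are at most $C\bs^{1/(2+\beta)}$.
\end{proof}

\end{document}
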